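\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathsf{f}}\newcommand{\g}{\mathsf{g}}\newcommand{\h}{\mathsf{h}}
\newcommand{\p}{\mathfrak{p}}\newcommand{\scr}{\mathscr}
\newcommand{\AJ}{\mathrm{AJ}_p}\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Fil}{\mathrm{Fil}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hirzebruch--Zagier cycles and convergent primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a real quadratic field. We give a short proof of Fornea's $p$-adic
Gross--Zagier formula, which expresses values of the twisted triple product
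$p$-adic $L$-function through generalized Hirzebruch--Zagier cycles. We show
that the Abel--Jacobi image can be computed from a primitive defined only on
the formal ordinary locus, so its overconvergence need not be proved. Split
and inert primes are treated together. The linear equations that produce the
Euler factors also give the interpolation formula over any totally real base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Darmon and Rotger \cite{DR} related the triple product $p$-adic $L$-function,
outside its range of interpolation, to diagonal cycles. Fornea \cite{For}
proved the analogous formula in which two of the three modular curves are
replaced by a Hilbert modular surface; see also \cite{BS} and the published
version \cite{BF}. The purpose of this article is to simplify the proof.

In a formula of this kind one integrates a depleted cuspform, restricts the
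primitive to the modular curve, and pairs the result with a unit-root class.
Rigid cohomology requires an overconvergent primitive. The $p$-adic
$L$-function, however, is made from an explicit primitive which a priori
converges only on the ordinary locus. On a curve the two coincide, because a
depleted primitive is unique. On a surface uniqueness fails, and the main effort
in the known proofs goes into making the explicit primitive overconverge.

This effort can be avoided. Frobenius is bijective on crystalline cohomology
tensored with $\Q$, as it is on rigid cohomology. Hence the kernel of its left
inverse is acyclic in both the convergent and the overconvergent de Rham complex.
The two primitives can be taken in this kernel, so they differ by a convergent
exact form, and Hida's ordinary projector kills the contribution of such a form.

We now state the results. Embeddings of $\overline{\Q}$ into $\mathbb{C}$ and
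$\overline{\Q}_p$ are fixed throughout.

\subsection{The $p$-adic $L$-function}
Let $L/F$ be a quadratic extension of totally real fields and $p$ a prime
unramified in $L$. Let $\Theta$ consist of one extension to $L$ of each
embedding of $F$, and let $\mathcal{P}$ be the set of primes above $p$ that these
induce. To nearly ordinary families $\breve{\mathcal{G}}$ over $L$ and
$\breve{\mathcal{F}}$ over $F$, of tame level $M$ prime to $p$, one attaches a
$p$-adic $L$-function
$\scr{L}_p=\scr{L}_p(\breve{\mathcal{G}},\breve{\mathcal{F}})$. Its definition is
recalled in Section \ref{s:L}.

At a \emph{crystalline point} $(\mathrm{P},\mathrm{Q})$ the families specialize to
the nearly ordinary stabilizations of cuspforms $\breve{\g},\breve{\f}$ of level
$M$ and weights $(\ell,x)$, $(k,w)$. These lie in the representations generated by
primitive forms $\g,\f$, and
\[
k=(\ell+2t)_{|F},\qquad w=(x+t)_{|F}\qquad\text{for a unique }t\in\Z[\Theta].
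\]
The point is \emph{unbalanced} if $t\ge0$. An asterisk on a cuspform denotes
complex conjugation of its Fourier coefficients.

Let $\wp\mid p$ be a prime of $F$, of norm $q_\wp$. Write $\alpha_\wp,\beta_\wp$
for the inverse roots of the $T(\wp)$-Hecke polynomial of $\f^*$, where
$\alpha_\wp$ is the nearly ordinary one. Put
\[
c_\wp=\alpha_\wp^{-1}q_\wp^{-1},\qquad
\mathsf{E}(\f^*)=\prod_{\wp\mid p}(1-\beta_\wp\alpha_\wp^{-1}).
\]
Let $\alpha_i,\beta_i$ be the inverse roots for $\g$ at the primes $\p_i$ of $L$
above $\wp$. If $\wp=\p_1\p_2$ splits, set
\[
\scr{E}_\wp=\prod_{\bullet,\star\in\{\alpha,\beta\}}(1-\bullet_1\star_2c_\wp),
\qquad \scr{E}_{0,\wp}=1-\alpha_1\beta_1\alpha_2\beta_2c_\wp^2.
\]
Here $\scr{E}_{0,\wp}\neq0$, because the Ramanujan bound gives
$|\alpha_1\beta_1\alpha_2\beta_2c_\wp^2|=q_\wp^{-1}$. If $\wp$ is inert, set
$\scr{E}_\wp=(1-\alpha_1c_\wp)(1-\beta_1c_\wp)$ and $\scr{E}_{0,\wp}=1$. We write
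$\zeta^*$ for diagonal restriction and $\delta$ for the Maass--Shimura operator.

\begin{theorem}\label{t:int}
At every unbalanced crystalline point,
\[
\scr{L}_p(\mathrm{P},\mathrm{Q})=\frac{1}{\mathsf{E}(\f^*)}
\prod_{\wp\mid p}\frac{\scr{E}_\wp}{\scr{E}_{0,\wp}}\cdot
\frac{\langle\zeta^*\delta^t\breve{\g},\breve{\f}^*\rangle}
{\langle\f^*,\f^*\rangle}.
\]
\end{theorem}

\subsection{A $p$-adic Gross--Zagier formula}
Now let $F=\Q$. A crystalline point is \emph{balanced} if each of
$\ell_1,\ell_2,k\ge2$ is smaller than the sum of the other two. Then $t=-1-s$,
where $s=(\ell_1+\ell_2-k-2)/2\ge0$. The generalized Hirzebruch--Zagier cycle
$\Delta_{\ell,k}$ and the de Rham classes $\omega,\eta$ attached to
$\breve{\g},\breve{\f}$ are recalled in Section \ref{s:cycles}.

\begin{theorem}\label{t:GZ}
Let $p$ be split or inert in $L$, and suppose that $\Delta_{\ell,k}$ is defined at
$p$. At every balanced crystalline point of weight $(\ell,k)$,
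\[
\scr{L}_p(\mathrm{P},\mathrm{Q})=\frac{(-1)^s}{s!\,\mathsf{E}(\f^*)}\,
\frac{\scr{E}_p}{\scr{E}_{0,p}}\,
\AJ(\Delta_{\ell,k})(\pi_1^*\omega\cup\pi_2^*\eta).
\]
\end{theorem}

Theorem \ref{t:int} and the split case of Theorem \ref{t:GZ} are the results of
\cite{For}. There, following Loeffler--Skinner--Zerbes \cite{LSZ}, the form
$d_1^{1-\ell_1}\breve{\g}^{[\p_1,\p_2]}$ is shown to be overconvergent. This uses
the dual BGG complex on a toroidal compactification and the slope bounds of
Tian--Xiao \cite{TX}. The full primitive is then assembled by decomposing the
square of a quartic polynomial in the partial Frobenii. The inert case is due to
Huang--Kazi \cite{HK}. They obtain the primitive by $p$-adically iterating the
Gauss--Manin connection on sheaves of nearly overconvergent forms
\cite{AI,Kaz}. None of these tools is used below: Proposition \ref{p:prim}
replaces them. The method of \cite{HK} also covers $\f$ of finite slope, which
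ours does not.

Several ingredients are borrowed. We read the Abel--Jacobi image in relative
cohomology, as Huang--Kazi--Marannino \cite{HKM} do for diagonal classes, after
Sangiovanni Vincentelli and Skinner. They point out that this applies to
Hirzebruch--Zagier classes as well; their computation uses an overconvergent
primitive. The exactness of overconvergent forms killed by $U$ goes back to
Coleman \cite{Col}, and is used on Hilbert surfaces in \cite{LSZ,For}. The shape of
the explicit primitive, the use of the unit-root splitting, and the observation in
Lemma \ref{l:lambda}(iii) come from \cite{BDP,DR,For}.

\section{Automorphic forms}

\subsection{Hecke operators and diagonal restriction}
We follow the adelic conventions of \cite{H91}. Level $M$ means $V_1(M)$, and
$\mathsf{a}_p(y,\h)$ denotes the $p$-adic Fourier coefficient of $\h$ at the idele
$y$. At each prime $\p\mid p$ we use the uniformizer $\varpi=p$. Let $U_\p$ be the
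double coset operator of $\mathrm{diag}(\varpi,1)$, and let $V_\p$ be
$\mathrm{N}(\p)^{-1}$ times right translation by $\mathrm{diag}(\varpi^{-1},1)$.
Then $U_\p V_\p=1$. Up to non-zero constants, these operators replace
$\mathsf{a}_p(y,\h)$ by $\mathsf{a}_p(y\varpi,\h)$ and
$\mathsf{a}_p(y\varpi^{-1},\h)$ respectively.

The depletion $\h^{[\p]}=(1-V_\p U_\p)\h$ retains the coefficients at which $y_\p$
is a unit. Suppose that $\h$ has level prime to $\p$ and is an eigenvector at $\p$
with inverse roots $\alpha,\beta$. Then $T(\p)\h=(U_\p+\alpha\beta V_\p)\h$, so
\begin{equation}\label{e:dep}
\h^{[\p]}=(1-\alpha V_\p)(1-\beta V_\p)\h .
\end{equation}

The operator $d^t$ multiplies $\mathsf{a}_p(y,\h)$ by $y_p^t$. On
$\mathcal{P}$-depleted forms it is defined for all $t\in\Z[\Theta]$, by continuity.
On forms over $L$ put $V_\wp=\prod_{\p\mid\wp}V_\p$. Restriction to
$\mathrm{GL}_2(\mathbb{A}_F)$ commutes with right translation, so
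\begin{equation}\label{e:res}
\zeta^*V_\wp=q_\wp^{-1}V_\wp\zeta^* .
\end{equation}

\subsection{Hida's linear form}
Let $\h$ be a $p$-adic cuspform over $F$ of weight $(k,w)$ and tame level $M$. By
Hida's control theorem \cite{H89}, its nearly ordinary projection $e\h$ is
classical. The $\f^*$-isotypic component of $e\h$ is therefore
$\prod_\wp(1-\beta_\wp V_\wp)\h_0$ for a unique $\f^*$-isotypic form $\h_0$ of
level $M$. Define
\[
\lambda(\h)=\langle\h_0,\breve{\f}^*\rangle/\langle\f^*,\f^*\rangle .
\]
The ratio does not change if all four entries are stabilized, since stabilization
affects only the components at $p$ of the representation.

\begin{lemma}\label{l:lambda}
\begin{enumerate}
\item[(i)] $\lambda U_\wp=\alpha_\wp\lambda$ and
$\lambda V_\wp=\alpha_\wp^{-1}\lambda$.
\item[(ii)] If $\h$ is classical of level $M$, then
$\mathsf{E}(\f^*)\lambda(\h)=\langle\h,\breve{\f}^*\rangle/\langle\f^*,\f^*\rangle$.
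\item[(iii)] Let $\wp=\p_1\p_2$, and let $\h$ be a $p$-adic cuspform over $L$ whose
weight restricts to $(k,w)$. If its coefficients are supported on ideles that are
units at exactly one of $\p_1,\p_2$, then $\lambda(\zeta^*\h)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and $U_\wp V_\wp=1$. In (ii) we may take $\h$
isotypic. At each $\wp$, the identity
$(\alpha-\beta)\h=\alpha(1-\beta V)\h-\beta(1-\alpha V)\h$ splits $\h$ into
$U$-eigenvectors, and $e$ kills the second one. Thus $\h_0=\h/\mathsf{E}(\f^*)$.

For (iii), use ideal class representatives prime to $p$. Diagonal restriction sends
$q^\xi$ to $q^{\tr\xi}$. In $F_\wp$ the trace of each relevant $\xi$ is a unit plus a
non-unit, hence a unit. So $U_\wp\zeta^*\h=0$, and (i) applies.
\end{proof}

Suppose $F=\Q$. Then $\alpha=p^{w-1}\alpha_p$ is the classical unit root of $\f^*$,
and $e=\lim U_0^{j!}$, where $U_0\sum a_jq^j=\sum a_{pj}q^j$. The definition of
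$\lambda$ applies to $p$-adic modular forms with no condition at the cusps. Indeed,
modulo any power of $p$ such a form has poles of finite order, and a power of $U_0$
removes them. Since $U_0^jd=p^jdU_0^j$ for $d=q\,d/dq$, we have
\begin{equation}\label{e:lam}
\lambda(\h(q^p))=\alpha^{-1}\lambda(\h),\qquad \lambda\circ d=0 .
\end{equation}

\section{Twisted triple product $L$-functions}\label{s:L}

\subsection{$p$-adic $L$-functions}
By definition, the value of $\scr{L}_p$ at a crystalline point is
$\lambda(\zeta^*d^t\breve{\g}^{(p),[\mathcal{P}]})$, where $\breve{\g}^{(p)}$ is the
nearly ordinary stabilization. We use nothing else about this function.

Depletion at $\p$ undoes stabilization at $\p$. If $\p\notin\mathcal{P}$, its
conjugate lies in $\mathcal{P}$, and Lemma \ref{l:lambda}(iii) kills the term added
by stabilizing at $\p$. Hence
\begin{equation}\label{e:L}
\scr{L}_p(\mathrm{P},\mathrm{Q})=\lambda(\zeta^*d^t\breve{\g}^{[\mathcal{P}]}).
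\end{equation}

\subsection{Interpolation formulas}
The next lemma supplies the Euler factors in both theorems.

\begin{lemma}\label{l:euler}
Let $\h$ be a form over $L$ of level prime to $\wp$, with the same Hecke eigenvalues
as $\g$ above $\wp$. Write $V_i=V_{\p_i}$. Let $J$ be a linear form on the module
generated by $\h$ under the $V_i$, such that $JV_\wp=c_\wp J$. If $\wp$ splits,
assume also that
\begin{equation}\label{e:van}
J(V_2^j\h^{[\p_1]})=J(V_1^j\h^{[\p_2]})=0\qquad(j\ge1).
\end{equation}
Then $\scr{E}_{0,\wp}\,J(\h^{[\p_1]})=\scr{E}_\wp\,J(\h)$.
\end{lemma}

\begin{proof}
The inert case is immediate from \eqref{e:dep}. In the split case put $c=c_\wp$,
$a_i=\alpha_i+\beta_i$, $b_i=\alpha_i\beta_i$, $z_j=J(V_1^j\h)$ and $y=J(V_2\h)$. By
\eqref{e:dep}, three of the equations \eqref{e:van} read
\[
y=a_1cz_0-b_1cz_1,\qquad z_1=a_2cz_0-b_2cy,\qquad z_2=a_2cz_1-b_2c^2z_0 .
\]
The first two give $\scr{E}_{0,\wp}z_1=c(a_2-b_2a_1c)z_0$. The third gives
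\[
J(\h^{[\p_1]})=z_0-a_1z_1+b_1z_2=\scr{E}_{0,\wp}z_0-(a_1-b_1a_2c)z_1 .
\]
Finally $\scr{E}_{0,\wp}^2-c(a_1-b_1a_2c)(a_2-b_2a_1c)=\scr{E}_\wp$, as both sides
expand to
\[
1-a_1a_2c+(a_1^2b_2+a_2^2b_1-2b_1b_2)c^2-a_1a_2b_1b_2c^3+b_1^2b_2^2c^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
For $t\ge0$ and classical $\h$ put $J(\h)=\lambda(\zeta^*d^t\h)$. After applying $e$,
the holomorphic projection of a nearly holomorphic form agrees with its term of degree
zero in the variables $1/\mathrm{Im}(z)$ \cite[Proposition 7.3]{H91}. So we also have
$J(\h)=\lambda(\Pi^{\mathrm{hol}}\zeta^*\delta^t\h)$.

The operators $\Pi^{\mathrm{hol}}$ and $\delta^t$ commute with right translation.
Hence \eqref{e:res} and Lemma \ref{l:lambda}(i) give $JV_\wp=c_\wp J$, while Lemma
\ref{l:lambda}(iii) gives \eqref{e:van}. Apply Lemma \ref{l:euler} to \eqref{e:L} for
each $\wp$ in turn. If $\mathcal{P}$ contains two primes above $\wp$, the second
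depletion has no effect, by \eqref{e:van}. We obtain
$\scr{L}_p(\mathrm{P},\mathrm{Q})=J(\breve{\g})\prod_\wp\scr{E}_\wp/\scr{E}_{0,\wp}$,
and Lemma \ref{l:lambda}(ii) evaluates $J(\breve{\g})$.
\end{proof}

\section{Geometric theory}

From now on $F=\Q$ and the point is balanced. Number the embeddings
$\xi\mapsto\xi_1,\xi_2$ of $L$ so that the first lies in $\Theta$, and let $\p_i$ be
the prime induced by the $i$-th. Put
\[
m=\ell_1+\ell_2-4,\qquad n=m+2,\qquad r=m-s=s+k-2 .
\]
Balancedness says that $s\le\ell_i-2\le r$ for $i=1,2$. All sections and cohomology
groups have coefficients in a sufficiently large finite extension $K$ of $\Q_p$.

\subsection{Geometric Hilbert modular forms}
Let $\mathcal{A}\to X$ be the universal $\mathfrak{d}_L^{-1}$-polarized abelian surface
with $\mathcal{O}_L$-action and $\mu_M$-level structure, and let $\mathcal{E}\to Y$ be
the universal elliptic curve with $\mu_M$-level structure. We work over $\Z_p$, and
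take $M\ge4$ so that these exist. Then $X(\mathbb{C})=\Gamma\backslash\mathfrak{H}^2$
for a congruence subgroup $\Gamma$ of $\mathrm{SL}_2(\mathcal{O}_L)$. The surface
$\mathcal{E}\otimes\mathcal{O}_L$ defines a finite map $\zeta:Y\to X$. Define
\begin{align*}
\varphi_1:\mathcal{E}^r&\to\mathcal{A}^m,&
(P_j)_j&\mapsto(P_1\otimes1,\dots,P_r\otimes1,P_1\otimes1,\dots,P_s\otimes1),\\
\varphi_2:\mathcal{E}^r&\to\mathcal{E}^{k-2},&(P_j)_j&\mapsto(P_{s+1},\dots,P_r).
\end{align*}

We use the following standard facts \cite[Chapters I--II]{Kat}.
\begin{enumerate}
\item[(T1)] On the Tate object, $H^1_{\mathrm{dR}}(\mathcal{A}/X)$ has a basis
$\omega_1,\omega_2,\omega_1',\omega_2'$, where the $\omega_i$ are the canonical
differentials. In this basis $\nabla=\sum_i\frac{dq_i}{q_i}(d_i+N_i)$. Here
$d_iq^\xi=\xi_iq^\xi$, and $N_i$ sends $\omega_i$ to $\omega_i'$ and kills the other
three vectors. The analogous basis $u,v$ for the Tate curve has $\tr(u\wedge v)=1$.
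Pullback by $P\mapsto P\otimes1$ sends $\omega_i,\omega_i',dq_i/q_i,q^\xi$ to
$u,v,dq/q,q^{\tr\xi}$.
\item[(T2)] On the formal ordinary locus, the unit-root splitting decomposes
$\Omega^i\otimes H^j_{\mathrm{dR}}$ of a fibre power into automorphic line bundles. On
the Tate object these are spanned by the monomials in the above bases. A section thus
amounts to one $p$-adic modular form, of the appropriate weight, for each monomial. It
is determined by its $q$-expansion. The operator $d_i$ acts on $p$-adic modular forms
and raises the $i$-th weight by $2$.
\item[(T3)] Division by the canonical subgroup gives lifts $\phi$ of Frobenius on the
formal ordinary loci and on the abelian schemes over them. They commute with
$\varphi_1,\varphi_2$. The pullback $\Phi=\phi^*$ sends $q^\xi$ to $q^{p\xi}$,
multiplies $\omega_i,u,dq_i/q_i,dq/q$ by $p$, and fixes $\omega_i',v$. On the ordinary
locus of $X$, the map $\phi$ is finite flat of degree $p^2$ and \'etale on the generic
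fibre.
\end{enumerate}
Canonical subgroups overconverge \cite{KL}. Hence so does $\phi$, and classical forms
of level $V_1(M)\cap U_0(p^j)$ define overconvergent forms on $X$.

Let $\omega_i^{(j)}$, $u_j$, $v_j$ denote the classes coming from the $j$-th factor of
a fibre power, and put
\begin{align*}
\sigma&=\varepsilon\cdot\omega_1^{(1)}\wedge\dots\wedge\omega_1^{(\ell_1-2)}\wedge
\omega_2^{(\ell_1-1)}\wedge\dots\wedge\omega_2^{(m)},
\qquad\varepsilon=(-1)^{sk+s(s+1)/2},\\
\mu&=u_1\wedge v_1\wedge\dots\wedge u_s\wedge v_s\wedge u_{s+1}\wedge\dots\wedge u_r .
\end{align*}
A Hilbert form of weight $\ell$ and an elliptic form of weight $k$ give differentials
\[
\omega_\h=\h(q)\,\frac{dq_1}{q_1}\wedge\frac{dq_2}{q_2}\wedge\sigma,\qquad
\omega_\h=\h(q)\,\frac{dq}{q}\wedge u_1\wedge\dots\wedge u_{k-2}
\]
on $\mathcal{A}^m$ and $\mathcal{E}^{k-2}$ respectively. The sign in Theorem
\ref{t:GZ} presupposes an ordering of the wedge factors. This is implicit in
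\cite{For}, and $\varepsilon$ fixes it.

\subsection{$p$-adic theory}

\begin{lemma}
There is an affine open $X^\circ\subset X$ with ordinary special fibre such that the
special fibre of $Y^\circ=\zeta^{-1}(X^\circ)$ is the whole ordinary locus of
$Y_{\mathbb{F}_p}$.
\end{lemma}

\begin{proof}
In the minimal compactification of $X$, the non-vanishing locus of a lifted power of the
Hasse invariant is an affine scheme $\operatorname{Spec}S$. The closure in it of
$\zeta(Y^{\mathrm{ord}}_{\mathbb{F}_p})$ is an integral affine curve over a finite
field, so its Picard group is finite. Hence some function on this curve vanishes exactly
at the cusps lying on it. A power of this function lifts to an element $a$ of the ideal
of the cusps in $S$. Take $X^\circ=\operatorname{Spec}S[1/a]$.
\end{proof}

Let $A=\mathcal{A}^m|_{X^\circ}$ and $B=\mathcal{E}^r|_{Y^\circ}$. For a smooth scheme
$Z$ over $\Z_p$ or $\mathcal{O}_K$, write $H^i(Z)$ for the rigid cohomology of its
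special fibre. It is finite-dimensional \cite{Ber}. Let $C^\bullet$ and $D^\bullet$ be
the complexes of overconvergent sections of
\[
\Omega^\bullet_{X^\circ}\otimes H^m_{\mathrm{dR}}(A/X^\circ)\qquad\text{and}\qquad
\Omega^\bullet_{Y^\circ}\otimes H^m_{\mathrm{dR}}(B/Y^\circ).
\]
Let $\widehat{C}^\bullet\supset C^\bullet$ and $\widehat{D}^\bullet\supset D^\bullet$ be
the complexes of sections over the $p$-adic completions, tensored with $K$.

Multiplication by $2$ on the fibres acts as $2^j$ on relative $H^j_{\mathrm{dR}}$, so the
Leray spectral sequences degenerate (Lieberman's trick). As the bases are affine,
$H^i(C^\bullet)$, $H^i(D^\bullet)$ and $H^i(\widehat{C}^\bullet)$ are the
$2^m$-eigenspaces in $H^{i+m}(A)$, $H^{i+m}(B)$ and
$H^{i+m}_{\mathrm{cris}}(A_{\mathbb{F}_p}/\Z_p)\otimes K$ respectively. They are
$\Phi$-stable direct summands.

Since $\phi$ is \'etale on the generic fibre and an isogeny on the abelian schemes, the
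linearization $\phi^*C^i\to C^i$ of $\Phi$ is an isomorphism. We may therefore define
\[
\Psi(a\cdot\Phi z)=p^{-2}\operatorname{Tr}_\phi(a)\,z
\qquad(a\text{ a function},\ z\in C^i),
\]
and likewise on $\widehat{C}^\bullet$. The operator $\Psi$ commutes with $\nabla$, and
$\Psi\Phi=1$. On the Tate object the trace is the sum over the $p$-th roots of $q$. So
$\Psi$ kills every section over the formal ordinary locus whose expansion contains no
$q^\xi$ with $\xi\in p\mathfrak{d}_L^{-1}$.

\begin{proposition}\label{p:prim}
Let $G\in\widehat{C}^1$ satisfy $\Psi G=0$ and $\nabla G\in C^2$. Then
$G\in C^1+\nabla\widehat{C}^0$.
\end{proposition}

\begin{proof}
On the finite-dimensional spaces $H^i(C^\bullet)$ the map $\Phi$ is bijective, because
it has a left inverse. It is also bijective on $H^i(\widehat{C}^\bullet)$: after
inverting $p$, Frobenius is bijective on the crystalline cohomology of any smooth
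variety over $\mathbb{F}_p$, proper or not \cite[Theorem 8.20]{BO}. Thus $\Psi$ is a
surjective quasi-isomorphism on each complex, and both kernels are acyclic.

As $\Psi\nabla G=0$, there is $G^\dagger\in C^1$ with $\Psi G^\dagger=0$ and
$\nabla G^\dagger=\nabla G$. Then $G-G^\dagger$ is a cocycle in the kernel of $\Psi$ on
$\widehat{C}^\bullet$, so it is exact.
\end{proof}

Let $H^i(A,B)$ be the cohomology of the mapping fibre of $\varphi_1^*$ on rigid
complexes. There is a $\Phi$-equivariant exact sequence
\begin{equation}\label{e:rel}
H^{n-1}(A)\xrightarrow{\varphi_1^*}H^{n-1}(B)\xrightarrow{\ \partial\ }H^n(A,B)
\longrightarrow H^n(A).
\end{equation}
A cocycle $z$ on $A$ with $\varphi_1^*z=0$ has a relative class $[z]$. We choose the sign
of $\partial$ so that $[z]=\partial[\varphi_1^*z']$ when $z=dz'$.

\begin{lemma}\label{l:rel}
This construction induces a $\Phi$-equivariant map $C^2\to H^n(A,B)$, $z\mapsto[z]$,
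such that $[\nabla G]=\partial[\varphi_1^*G]$ for $G\in C^1$.
\end{lemma}

\begin{proof}
In the overconvergent de Rham complex of $A$, let $\Fil^i$ be generated by the $i$-forms
of the base. Then $C^2=\mathbb{H}^n(\Fil^2)$ and $C^1=\mathbb{H}^{n-1}(\Fil^1/\Fil^2)$,
and $\nabla$ is the connecting map \cite{KO}. Since $Y^\circ$ is a curve, $\varphi_1^*$
vanishes on $\Fil^2$, which defines the map. If a cochain $z'$ of $\Fil^1$ lifts $G$, then
$dz'$ represents $\nabla G$ and $\varphi_1^*z'$ represents $\varphi_1^*G$.
\end{proof}

\section{A $p$-adic Gross--Zagier formula}

\subsection{Generalized Hirzebruch--Zagier cycles}\label{s:cycles}
Let $\scr{U},\scr{W}_r,\scr{W}_{k-2}$ be smooth projective compactifications over
$\mathcal{O}_K$ of $\mathcal{A}^m,\mathcal{E}^r,\mathcal{E}^{k-2}$, such that
$(\varphi_1,\varphi_2)$ extends to $\varphi:\scr{W}_r\to\scr{U}\times\scr{W}_{k-2}$. For
these schemes $H^i$ is the de Rham cohomology of the generic fibre. It carries the Hodge
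filtration $\mathrm{F}^\bullet$ and the $K$-linear Frobenius $\Fr$. If the residue field
of $K$ has $p^\kappa$ elements, then $\Fr$ restricts to $\Phi^\kappa$ over $X^\circ$ and
$Y^\circ$.

The class $\omega\in\mathrm{F}^nH^n(\scr{U})$ is the regular $n$-form extending
$\omega_{\breve{\g}}$. The class $\eta\in H^{k-1}(\scr{W}_{k-2})$ is the element of the
unit-root subspace satisfying
\begin{equation}\label{e:eta}
\tr(\omega_\h\cup\eta)=\langle\h,\breve{\f}^*\rangle/\langle\f^*,\f^*\rangle
\end{equation}
for all cuspforms $\h$ of weight $k$ and level $M$. This determines $\eta$. Indeed, the
$\omega_\h$ make up $\mathrm{F}^{k-1}$, whose orthogonal complement $\mathrm{F}^1$ meets
the unit-root subspace trivially by weak admissibility.

\begin{definition}
Let $\theta,\theta'$ be correspondences on $\scr{U},\scr{W}_{k-2}$ with
$\theta^*\omega=\omega$ and $\theta'^*\eta=\eta$, such that
\[
\Delta_{\ell,k}=(\theta,\theta')_*\varphi_*[\scr{W}_r]
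\]
is de Rham null-homologous. We call $\Delta_{\ell,k}$ a generalized Hirzebruch--Zagier
cycle \emph{defined at $p$}.
\end{definition}

The cycles of \cite{For} are of this form. In weight $(2,2,2)$ each correspondence is the
identity minus the graph of a constant map. For non-parallel $\ell$ they are the
idempotents cutting out the summands in which $\omega$ and $\eta$ are taken. We need only
the properties listed in the definition.

\subsection{Evaluation of syntomic Abel--Jacobi}
For $z\in\widehat{D}^1$, the coefficient $z_\mu$ of $\frac{dq}{q}\otimes\mu$ is a $p$-adic
modular form of weight $k$, by (T2). Put
\[
\Lambda(z)=\lambda(z_\mu),\qquad\gamma=p^{r+1}\alpha^{-1}.
\]
The monomial $\mu$ does not occur in the derivative of any monomial, since replacing a
$v_j$ by $u_j$ in $\mu$ gives zero. So for $z\in\widehat{D}^0$ the form $(\nabla z)_\mu$ is
$d$ of the $\mu$-coefficient of $z$. By \eqref{e:lam} and (T3),
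\begin{equation}\label{e:Lam}
\Lambda(\nabla\widehat{D}^0)=0,\qquad\Lambda\Phi=\gamma\Lambda .
\end{equation}
Thus $\Lambda$ is a linear form on $H^1(D^\bullet)$. We extend it to $H^{n-1}(B)$ by zero on
the other eigenspaces of multiplication by $2$. By Deligne's theorem $\alpha$ is a Weil
number of weight $k-1$. Hence $\gamma$ has weight $2r+2-(k-1)=n-1$.

\begin{lemma}\label{l:eta}
For $y\in H^{n-1}(\scr{W}_r)$ we have
$\tr(y\cup\varphi_2^*\eta)=\mathsf{E}(\f^*)\,\Lambda(y|_B)$.
\end{lemma}

\begin{proof}
Define $\Lambda_0$ on $H^{k-1}(\scr{W}_{k-2})$ in the same way as $\Lambda$, using the
monomial $u_1\wedge\dots\wedge u_{k-2}$. By Poincar\'e duality,
$\mathsf{E}(\f^*)\Lambda_0(z)=\tr(z\cup\eta')$ for some class $\eta'$. From
$\Lambda_0\Fr=(p^{k-1}/\alpha)^\kappa\Lambda_0$ we get $\Fr\,\eta'=\alpha^\kappa\eta'$. By
Lemma \ref{l:lambda}(ii), $\eta'$ satisfies \eqref{e:eta}. Therefore $\eta'=\eta$.

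The projection $\mathcal{E}^r\to\mathcal{E}^{k-2}$ is proper, so over $Y^\circ$ the map
$\varphi_{2*}$ is integration along the first $s$ factors. Since $\tr(u\wedge v)=1$, this
gives $\Lambda_0(\varphi_{2*}y)=\Lambda(y|_B)$. The projection formula completes the proof.
\end{proof}

\begin{lemma}\label{l:J}
There is a unique linear form $J$ on $H^n(A,B)$ with $J\partial=\Lambda$ and
$J\Phi=\gamma J$.
\end{lemma}

\begin{proof}
We use two general results. First, $H^1(\Gamma,V)=0$ for every finite-dimensional complex
representation $V$ of $\Gamma$ \cite[\S2.7]{Ser}. Second, the $i$-th rigid cohomology of a
smooth variety over a finite field, with support in any closed subset, has weights at least
$i$ \cite{Chi}.

We claim that $\Lambda\varphi_1^*=0$ on $H^{n-1}(A)$. By the first result and the Leray
spectral sequence over $\mathbb{C}$, the $2^m$-eigenspace of
$H^{m+1}_{\mathrm{dR}}(\mathcal{A}^m_K)$ is zero. Hence $\Lambda\varphi_1^*$ kills the image
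of $H^{n-1}(\scr{U})$ in $H^{n-1}(A)$. The quotient by this image embeds in the $n$-th
cohomology of $\scr{U}$ with support in the complement of $A$, so it has weights at least
$n$. As $\gamma$ has weight $n-1$, the claim follows from \eqref{e:Lam}.

Thus $\Lambda$ descends to the image of $\partial$ in \eqref{e:rel}. Since $H^n(A)$ has
weights at least $n$, this image contains the whole generalized $\gamma$-eigenspace of
$H^n(A,B)$. Define $J$ by $\Lambda$ there, and by zero on the other generalized eigenspaces.
\end{proof}

For an overconvergent Hilbert form $\h$ of weight $\ell$, write $J(\h)=J([\omega_\h])$.

\begin{proposition}\label{p:AJ}
We have
$\AJ(\Delta_{\ell,k})(\pi_1^*\omega\cup\pi_2^*\eta)=\mathsf{E}(\f^*)\,J(\breve{\g})$.
\end{proposition}

\begin{proof}
We recall Besser's description of $\AJ$ \cite{Bes}. For $\scr{Z}$ smooth and projective over
$\mathcal{O}_K$ there are exact sequences
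\[
0\to H^{i-1}(\scr{Z})/\mathrm{F}^j\xrightarrow{\ \iota\ }H^i_{\mathrm{fp}}(\scr{Z},j)
\to\mathrm{F}^jH^i(\scr{Z})\to0 .
\]
A lift $\tilde z$ of a cocycle $z$ is a pair $(z,z')$ with $dz'=R(\Fr)z$, where $z'$ is a rigid
cochain and $R$ is a polynomial whose roots have weight $i$. One has $\iota(y)=(0,R(\Fr)y)$.
These groups have pullbacks, pushforwards and products satisfying the projection formula, with
$\iota(y)\cup\tilde z=\iota(y\cup z)$. In top degree the trace is $\tr\circ\iota^{-1}$. For a
null-homologous cycle $\Delta$, the number $\AJ(\Delta)(z)$ is the pairing of the cycle class of
$\Delta$ with any lift of $z$.

Choose lifts $\tilde\omega\in H^n_{\mathrm{fp}}(\scr{U},r+2)$ and
$\tilde\eta\in H^{k-1}_{\mathrm{fp}}(\scr{W}_{k-2},0)$. The number we want is then the trace on
$\scr{W}_r$ of $\varphi_1^*\theta^*\tilde\omega\cup\varphi_2^*\theta'^*\tilde\eta$. The classes
$\theta^*\tilde\omega$ and $\theta'^*\tilde\eta$ again lift $\omega$ and $\eta$. Write the first
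as $(\omega,z')$, with $dz'=R(\Fr)\omega$. Since $n>r+1$, the form $\varphi_1^*\omega$ is zero.
So $\varphi_1^*\theta^*\tilde\omega=\iota(y)$, where $R(\Fr)y=[\varphi_1^*z']$. By Lemma
\ref{l:eta},
\[
\AJ(\Delta_{\ell,k})(\pi_1^*\omega\cup\pi_2^*\eta)=\tr(y\cup\varphi_2^*\eta)
=\mathsf{E}(\f^*)\Lambda(y|_B).
\]

In the relative cohomology of $(\scr{U},\scr{W}_r)$ we have
$R(\Fr)[\omega]=\partial[\varphi_1^*z']=R(\Fr)\partial y$. Restricting to $(A,B)$ and applying
$J$ gives $R(\gamma^\kappa)J(\breve{\g})=R(\gamma^\kappa)\Lambda(y|_B)$. Finally
$R(\gamma^\kappa)\ne0$, because the roots of $R$ have weight $n$.
\end{proof}

\subsection{Description in terms of $p$-adic modular forms}

\begin{proposition}\label{p:dep}
Let $\h=\sum a_\xi q^\xi$ be an overconvergent cuspform of weight $\ell$, and let
$i\in\{1,2\}$. Suppose that $\xi_i$ is a $p$-adic unit whenever $a_\xi\ne0$. Then
\[
J(\h)=\epsilon_i\,s!\,\lambda(\zeta^*d_i^{-1-s}\h),\qquad
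\epsilon_1=(-1)^s,\quad\epsilon_2=-1 .
\]
\end{proposition}

\begin{proof}
Let $i=1$. For $j\ge1$, the series $d_1^{-j}\h=\lim_\nu d_1^{\nu!-j}\h$ is a $p$-adic modular
form of weight $(\ell_1-2j,\ell_2)$. By (T2), the finite sum
\[
G=\sum_{j\ge0}(-1)^j\,(d_1^{-1-j}\h)\,\frac{dq_2}{q_2}\otimes N_1^j\sigma
\]
defines an element of $\widehat{C}^1$. By (T1), $\nabla G$ telescopes to $\omega_\h$. No exponent
occurring in $G$ is divisible by $p$, so $\Psi G=0$. Proposition \ref{p:prim} provides
$G^\dagger\in C^1$ with $G-G^\dagger\in\nabla\widehat{C}^0$. By Lemma \ref{l:rel} and
\eqref{e:Lam},
\[
J(\h)=J([\nabla G^\dagger])=\Lambda(\varphi_1^*G^\dagger)=\Lambda(\varphi_1^*G).
\]

It remains to find the coefficient of $\mu$. The element $N_1^j\sigma$ is $j!$ times the sum over
all ways of replacing $\omega_1$ by $\omega_1'$ in $j$ of the first $\ell_1-2$ factors. Since
$s\le\ell_1-2\le r$, a term pulls back to $\pm\mu$ exactly when the replaced factors are the first
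$s$. That term pulls back to
\[
\varepsilon\cdot v_1\wedge\dots\wedge v_s\wedge u_{s+1}\wedge\dots\wedge u_r\wedge
u_1\wedge\dots\wedge u_s=\mu .
\]
Hence $(\varphi_1^*G)_\mu=(-1)^ss!\,\zeta^*d_1^{-1-s}\h$.

For $i=2$ take $G=-\sum_j(-1)^j(d_2^{-1-j}\h)\frac{dq_1}{q_1}\otimes N_2^j\sigma$. Now the last $s$
factors must be replaced, and that term pulls back to $(-1)^s\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:GZ}]
We check that Lemma \ref{l:euler} applies to $J$ and $\breve{\g}$. Write $|x|=x_1+x_2$. In weight
$(\ell,x)$, the operator $V_p$ acts on $q$-expansions on $X$ by $\h(q)\mapsto p^{|x|-2}\h(q^p)$. So
(T3) gives $\omega_{V_p\h}=p^{|x|-2-n}\Phi\omega_\h$. Since $n=r+s+2$ and $w=|x|-1-s$,
\[
J(V_p\h)=p^{|x|-2-n}\gamma\,J(\h)=p^{w-2}\alpha^{-1}J(\h)=c_p\,J(\h).
\]
If $p$ splits, apply Proposition \ref{p:dep} to $V_2^j\breve{\g}^{[\p_1]}$ with $i=1$, and to
$V_1^j\breve{\g}^{[\p_2]}$ with $i=2$. Lemma \ref{l:lambda}(iii) then gives \eqref{e:van}.

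Applying in turn \eqref{e:L} with Proposition \ref{p:dep}, then Lemma \ref{l:euler}, then
Proposition \ref{p:AJ}, we conclude that
\[
(-1)^ss!\,\scr{L}_p(\mathrm{P},\mathrm{Q})=J(\breve{\g}^{[\p_1]})
=\frac{\scr{E}_p}{\scr{E}_{0,p}}J(\breve{\g})
=\frac{\scr{E}_p}{\scr{E}_{0,p}}\cdot
\frac{\AJ(\Delta_{\ell,k})(\pi_1^*\omega\cup\pi_2^*\eta)}{\mathsf{E}(\f^*)}.\qedhere
\]
\end{proof}

\end{document}
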